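\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\def\Hb{\,\overline{\!H}}
\def\A{\mathcal A} \def\D{\mathcal D} \def\E{\mathcal E}
\def\HH{\mathcal H} \def\M{\mathcal M} \def\PP{\mathcal P} \def\R{\mathcal R}
\def\bx{\square}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\sn}{sn}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\begin{document}
\title{Few-body Sectors of Algebraic Quantum Many-body Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $N$-body Hamiltonians of Inozemtsev type have finitely many algebraic
levels when a parameter $m$ of the external field is a non-negative integer.
We show that this is the case $r=0$ of a reduction that occurs whenever
$m=s-ar$, where $a$ is the pair coupling and $r<N$, $s$ are non-negative
integers. For $r\ge1$ there is a proper reducing subspace containing the
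ground state and infinitely many excited states. For $s=0$ the Hamiltonian
on this subspace is unitarily equivalent to an $r$-body Hamiltonian of the
same type. For $m=-a(N-1)$ the whole spectrum is the disjoint union of an
$(N-1)$-body spectrum and the spectrum of a Darboux partner. The results
hold for the sextic, hyperbolic, Morse-type, trigonometric and elliptic
models.
\end{abstract}

\section{Introduction}

The Calogero--Sutherland models remain partly solvable in certain
anharmonic external fields. Following a sextic example of Hou and Shifman
\cite{HS}, G\'omez-Ullate, Gonz\'alez-L\'opez and Rodr\'{\i}guez \cite{GGR}
obtained quasi-exactly solvable (QES) $N$-body Hamiltonians of sextic,
hyperbolic and Morse type. Each depends on a pair coupling $a$ and a
parameter $m$, and has $\binom{N+m}{m}$ algebraic eigenfunctions if $m$ is
a non-negative integer. The construction was later extended to the elliptic
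Inozemtsev model, to spin, and to the higher integrals of motion
\cite{GGR2,F,ST,T,Ta}. The normalizable QES sectors found in these works are
finite-dimensional, and the rest of the spectrum is left undetermined.

The work closest to ours is that of Langmann and Takemura \cite{LT}. They
found kernel functions linking elliptic Inozemtsev operators with different
numbers of particles, and suggested that these might extend the QES results.
Their identities become stationary under a balancing condition which, in our
notation, includes $m=s-ar$. From them they obtained contour integrals
solving the $N$-body differential equation, but they did not address which
solutions belong to the self-adjoint Hamiltonian. For one particle, Darboux
transformations and isospectrality are studied in \cite{T5,Ru}.

In this paper we establish the following facts about the self-adjoint
Hamiltonians, for every $N\ge2$ and $a>1/2$.
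\begin{enumerate}
\item If $m=s-ar$, with integers $0\le r<N$ and $s\ge0$, an explicit proper
subspace $\HH_{r,s}$ reduces the Hamiltonian and contains its ground state.
For $r=0$ it is the known algebraic sector. For $r\ge1$ it is
infinite-dimensional (Theorem~\ref{hook}).
\item If $s=0$ and $r\ge1$, the levels in this subspace are exactly those of
an $r$-body Hamiltonian, and the eigenfunctions are integrals of the $r$-body
ones (Theorem~\ref{few}). For $r=1$, a single ordinary differential equation
thus gives the ground state and infinitely many excited states of $N$
interacting particles.
\item If $r=N-1$, there is a many-body Darboux transformation. For $s=0$ it
accounts for all the remaining levels (Theorem~\ref{darboux}).
\end{enumerate}
The first and third statements also apply to the QES Hamiltonians of
\cite{GGR} themselves when $a$ is, for example, an integer.

Two of our tools come from the exactly solvable theory. Subspaces labelled by
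partitions in a fat hook appear in the work of Sergeev and Veselov \cite{SV}.
The Dixon--Anderson integral was shown to intertwine the Dyson, Laguerre and
Jacobi diffusions of different dimensions in \cite{RS,As}, using Jack
polynomials and a moment argument. Those generators have polynomial
eigenfunctions. Ours raise the degree, so we apply the moment argument to
spectral measures. Completeness in the third statement is proved by analytic
continuation in $a$ from free fermions.

Section~\ref{def} defines the Hamiltonians and proves two analytic lemmas.
Section~\ref{inv} constructs the invariant subspaces, and Section~\ref{sp}
identifies their spectra. Examples follow in Section~\ref{ex} and conclusions
in Section~\ref{con}. The Appendix states the facts on Jack polynomials that
we use.

\section{Definition of $H_N$}
\label{def}

Let $P(z)=p_1z+p_2z^2+p_3z^3$ and $Q(z)=q_0+q_1z+q_2z^2$ be real
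polynomials. We consider four cases, each with an interval $I$ and a
coordinate $x$ such that $dx=dz/\sqrt P$:
\[
\begin{array}{lllll}
 &P&z&I&\text{conditions}\\
\text{Case 1}&z&x^2/4&(0,\infty)&q_2<0,\ q_0>1\\
\text{Case 2}&z(z+2)&\cosh x-1&(0,\infty)&q_2<0,\ q_0>2\\
\text{Case 3}&z^2&e^x&(0,\infty)&q_2<0,\ q_0>0\\
\text{Case 4}&z(1-z)(1-\gamma z)&\sn^2(x/2)&(0,1)&Q/P'>1\text{ at }0,1.
\end{array}
\]
Here $0\le\gamma<1$ is the squared modulus of $\sn$. Cases 1, 2 and 3 contain
the QES potentials of Cases 4, 2a and 3a of \cite{GGR}, respectively. Our
Case 4 is the trigonometric or elliptic Inozemtsev model \cite{ST,T}. The
conditions are preserved by $Q\mapsto Q+tP'$ for $t\ge0$.

Write $P_k=P(z_k)$, $Q_k=Q(z_k)$, $z_{kj}=z_k-z_j$, and let $\tau_k$ be the
elementary symmetric polynomials. For $a>1/2$ and real $m$, the gauge
Hamiltonian is
\begin{gather}
\Hb_N[Q,m]=-\sum_k\bigl(P_k\partial_k^2+Q_k\partial_k\bigr)
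-2a\sum_{j\ne k}\frac{P_k}{z_{kj}}\,\partial_k+\kappa(m)\,\tau_1,
\label{gh}\\
\kappa(m)=m\,G(m),\qquad G(t)=q_2+p_3\bigl(t-1+2a(N-1)\bigr).\notag
\end{gather}
It preserves the space $\PP_N$ of symmetric polynomials. On the chamber
$\Omega_N=\{\mathbf z\in I^N:z_1>\dots>z_N\}$ put
\[
\Delta=\prod_{j<k}z_{jk},\qquad w=\frac1P\exp\int\frac QP,\qquad
\mu=\Delta^a\prod_k\bigl(w(z_k)\sqrt{P_k}\bigr)^{1/2},
\]
and $d\nu=\mu^2\,d\mathbf x=\Delta^{2a}\prod_kw(z_k)\,d\mathbf z$. The physical
Hamiltonian is $H_N=\mu\Hb_N\mu^{-1}=-\nabla_{\mathbf x}^2+V$, where
$V=\kappa(m)\tau_1+\mu^{-1}\nabla_{\mathbf x}^2\mu$. With $Y=Q-P'$ and
$S=\sum_{j\ne k}P_k/z_{kj}^2$, differentiation gives
\begin{multline}
V=\sum_k\Bigl[\frac{Y_k^2}{4P_k}-\frac{P_k'^2}{16P_k}
+\frac{2Q_k'-P_k''}4\Bigr]+a(a-1)S
+aN(N-1)\Bigl[\frac{q_1}2+\frac{a(N-2)p_2}3\Bigr]\\
+\bigl[\kappa(m)+a(N-1)q_2+a^2(N-1)(N-2)p_3\bigr]\tau_1.
\label{V}
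\end{multline}

We take for $H_N$ the Friedrichs extension from $C_c^\infty(\Omega_N)$, and
for $\Hb_N$ the unitarily equivalent operator in $L^2(\nu)$. Spectra are
always counted with multiplicity.

\begin{lemma}\label{an}
{\rm(i)} $H_N$ is bounded below and has compact resolvent.

{\rm(ii)} Let $Q$ and $m$ depend affinely on $a$, with the conditions of the
table holding for all $a>1/2$. On any compact interval in $(1/2,\infty)$, the
spectrum is then enumerated by real-analytic functions of $a$.

{\rm(iii)} $\PP_N$ is dense in $L^2(\nu)$ and lies in the domain of $\Hb_N$,
which acts on it by \eqref{gh}. For $f\in\PP_N$ and real $E_0$ there is a
constant $C$ such that
\begin{equation}
\|(\Hb_N-E_0)^nf\|\le C^{n+1}(2n)!\,,\qquad n\ge0.
\label{growth}
\end{equation}
\end{lemma}

\begin{proof}
(i) The function $U=1+S+\sum_k(1+z_k^4)/P_k$ tends to infinity outside
compact subsets of $\Omega_N$. The polynomial $Y$ is nonzero at the finite
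endpoints of $I$, and behaves as $q_2z^2$ at an infinite one. Hence $U$ is
comparable to $1+S+\sum_kY_k^2/P_k$, and for each $\epsilon>0$
\[
|V|+|\nabla\log\mu|^2\le CU,\qquad \tau_1\le\epsilon U+C_\epsilon.
\]
Let $V_*$ be \eqref{V} with $a=1/2$, $Q=P'$ and $m=0$. The operator
$-\nabla^2+V_*$ annihilates a positive function, so it is non-negative on
$C_c^\infty(\Omega_N)$. Moreover,
\[
V-V_*=\sum_k\frac{Y_k^2}{4P_k}+\bigl(a-\tfrac12\bigr)^2S+O(1+\tau_1).
\]
Thus $H_N+C\ge C^{-1}U$ as forms, for large $C$. Since $|V|\le CU$, the form
norm of $H_N$ is equivalent to
\begin{equation}
\Bigl(\int\bigl(|\nabla\psi|^2+U|\psi|^2\bigr)d\mathbf x\Bigr)^{1/2}.
\label{form}
\end{equation}
Compactness follows from Rellich's theorem and the growth of $U$.

(ii) The norm \eqref{form} does not depend on $a$, and $V$ is a polynomial in
$a$ whose coefficients are $O(U)$. So $H_N$ is a self-adjoint holomorphic
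family of type (B) with compact resolvent. Such a family has a complete
system of analytic eigenvalue branches
\cite[Theorem VII.3.9 and Remark VII.4.22]{K}.

(iii) The measure $\nu$ has an exponential moment, so $\PP_N$ is dense. The
conditions on $a$ and $Q$ make $U$ times any polynomial $\nu$-integrable.
Hence $\mu f$ has finite norm \eqref{form}.

Let $\theta$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$.
The cutoffs $\theta(\mu/\epsilon)$ have compact support in $\Omega_N$. Their
squared gradients are at most $CU$ and vanish where $\mu>2\epsilon$. By
dominated convergence, $\mu f$ is in the form domain. Since
$(-\nabla^2+V)\mu f\in L^2$, it is in the operator domain.

For $f=\sum_\alpha f_\alpha\mathbf z^\alpha$ set
$|f|=\sum_\alpha|f_\alpha|\,\omega_{|\alpha|}$, where $\omega_d=d!$ in
Cases 1--3 and $\omega_d=1$ in Case 4. The exponential moment gives
$\|f\|\le C^{d+1}|f|$ if $\deg f\le d$. On symmetric polynomials the pair
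terms in \eqref{gh} are divided differences of $P_k\partial_kf$. So in degree
$d$ the operator $\Hb_N$ multiplies the sum of the absolute values of the
coefficients by at most $C(d+1)^2$. It raises the degree by at most one, and
in Cases 1--3 the raising part contributes only a factor $C(d+1)$. Therefore
$|(\Hb_N-E_0)f|\le C(d+1)^2|f|$, and iteration gives \eqref{growth}.
\end{proof}

Let $\Pi_E$ be the projection on $\ker(\Hb_N-E)$. By Lemma~\ref{an},
$\Pi_E\PP_N$ is the whole eigenspace. The next lemma carries identities
between polynomials over to eigenfunctions.

\begin{lemma}\label{tr}
Let $\Hb$, $\Hb'$ be operators \eqref{gh} with $N$, $N'$ particles and
measures $\nu$, $\nu'$. Let $T$ be a continuous linear map from $L^2(\nu)$ to
the distributions on $\Omega_{N'}$. Suppose that $T\PP_N\subset\PP_{N'}$, and
that $T\Hb=(\Hb'-\delta)T$ on $\PP_N$ for some real $\delta$. Then
\[
T\,\Pi_Ef=\Pi'_{E+\delta}\,Tf\qquad(f\in\PP_N,\ E\in\mathbf R).
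\]
\end{lemma}

\begin{proof}
Given $\varphi\in C_c^\infty(\Omega_{N'})$, there is $\varphi^*\in L^2(\nu)$
with $\langle\varphi,Th\rangle_{\nu'}=\langle\varphi^*,h\rangle_\nu$ for all
$h$. Let $\sigma$ be the measure with masses
\[
\sigma(\{E\})=\langle\varphi^*,\Pi_Ef\rangle_\nu
-\langle\varphi,\Pi'_{E+\delta}Tf\rangle_{\nu'}.
\]
Its $n$-th moment is
$\langle\varphi,T\Hb^nf-(\Hb'-\delta)^nTf\rangle_{\nu'}=0$.

Choose $E_0$ below its support. By \eqref{growth},
$\int(E-E_0)^nd|\sigma|\le C^{n+1}(2n)!$. Hence
$\int\cos(t\sqrt{E-E_0})\,d\sigma$ is analytic in a strip around the real
$t$ axis, with zero Taylor series at $t=0$. It vanishes identically, so
$\sigma=0$. Since $\varphi$ is arbitrary, the lemma follows.
\end{proof}

\section{Invariant subspaces of $H_N$}
\label{inv}

Let $J_\lambda$ be the monic Jack polynomials with parameter $1/a$. The
content of the box $\bx$ in row $i$ and column $j$ is $c=j-1-a(i-1)$. Define
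\[
\E_i=\sum_kz_k^i\partial_k,\qquad
\D_i=\sum_kz_k^i\partial_k^2+2a\sum_{j\ne k}\frac{z_k^i}{z_{kj}}\partial_k.
\]
Then
\begin{equation}
\Hb_N=\R-(p_2\D_2+q_1\E_1)-(p_1\D_1+q_0\E_0),\qquad
\R=\kappa(m)\tau_1-q_2\E_2-p_3\D_3.
\label{split}
\end{equation}
The middle term is diagonal on the $J_\lambda$. By \eqref{up} and
\eqref{down} in the Appendix, the other two act as
\begin{align}
\R J_\lambda&=\sum_\bx u_{\lambda,\bx}\,(m-c)\,G(m+c)\,J_{\lambda+\bx},
\label{raise}\\
(p_1\D_1+q_0\E_0)J_\lambda&=\sum_\bx v_{\lambda,\bx}
\bigl[q_0+p_1\bigl(c+a(N-1)\bigr)\bigr]J_{\lambda-\bx},
\label{lower}
\end{align}
with $u,v>0$. Here we used $(m-c)G(m+c)=\kappa(m)-\kappa(c)$.

For integers $0\le r<N$ and $s\ge0$, put
\[
\M_{r,s}=\operatorname{span}\{J_\lambda:\lambda_{r+1}\le s\},\qquad
\HH_{r,s}=\text{closure of $\M_{r,s}$ in }L^2(\nu).
\]
By triangularity, $\M_{0,s}$ consists of the polynomials of degree at most
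$s$ in $\tau_1,\dots,\tau_N$. This is the algebraic sector of \cite{GGR}.

\begin{thm}\label{hook}
{\rm(i)} If $m=s-ar$, then $\HH_{r,s}$ reduces $\Hb_N$ and contains its
ground state, and $\M_{r,s}$ is a core for the restriction.

{\rm(ii)} $\HH_{r,s}$ has infinite codimension, and infinite dimension if
$r\ge1$. If $r\le r'<N$, $s\le s'$ and $(r,s)\ne(r',s')$, then
$\HH_{r,s}\subsetneq\HH_{r',s'}$.

{\rm(iii)} Conversely, if $\Hb_N$ preserves a nonzero proper subspace of
$\PP_N$ spanned by Jack polynomials, then $\kappa(m)=\kappa(s-ar)$ for some
integers $0\le r<N$, $s\ge0$.
\end{thm}

\begin{proof}
(i) A partition can leave the set $\lambda_{r+1}\le s$ only by acquiring the
box $(r+1,s+1)$. Its content is $s-ar=m$, so its coefficient in
\eqref{raise} vanishes. Thus $\Hb_N$ preserves $\M_{r,s}$.

Nussbaum's theorem \cite[Theorem X.40]{ReS} states that a semibounded
symmetric operator with a dense set of vectors satisfying \eqref{growth} is
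essentially self-adjoint. Apply it to $\Hb_N|_{\M_{r,s}}$ in $\HH_{r,s}$. It
follows that the resolvent of $\Hb_N$ preserves $\HH_{r,s}$, which is
therefore reducing.

The ground state of a Dirichlet Schr\"odinger operator on a connected domain
is simple and positive. It is not orthogonal to $1\in\M_{r,s}$, so it lies in
$\HH_{r,s}$.

(ii) Let $\rho$ be the rectangle with $r+1$ rows and $s+1$ columns, and let
$J_\rho(D)$ be the corresponding polynomial in the Dunkl operators. For
$f\in\PP_N$, the product $J_\rho f$ involves only $J_\xi$ with
$\xi\supset\rho$. By the orthogonality \eqref{pair}, the adjoint operator
$J_\rho(D)$ annihilates $\M_{r,s}$. It is a differential operator on
$\Omega_N$, so it annihilates $\HH_{r,s}$ in the sense of distributions.

On the other hand, $J_\rho(D)$ maps $\PP_N$ onto itself, because
multiplication by $J_\rho$ is injective in each degree. Hence the codimension
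is infinite. Also $J_\rho\in\M_{r',s'}$ and $J_\rho(D)J_\rho\ne0$, which
gives the strict inclusion. For $r\ge1$, $\M_{r,s}$ contains every $J_{(n)}$.

(iii) All coefficients in \eqref{lower} are positive, so the subspace
contains $1$. Being proper, it contains some $J_\lambda$ but not some
$J_{\lambda+\bx}$. Then \eqref{raise} forces $\kappa(m)=\kappa(c)$ for that
box.
\end{proof}

Orthonormalize $\M_{r,s}$ degree by degree. Since $\Hb_N$ is symmetric and
raises degrees by at most one, its restriction becomes a block tridiagonal
matrix. For $r\ge1$ the $n$-th block has size
\begin{equation}
\#\{\lambda:|\lambda|=n,\ \lambda_{r+1}\le s\}\le\binom{N-r+s}{s}(n+1)^{r-1},
\label{blocks}
\end{equation}
compared with order $n^{N-1}$ for the full problem. For $r=1$ the blocks are
of bounded size. By the core property, the ordered eigenvalues of the finite
truncations converge to those of the sector.

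\section{Energy Spectrum}
\label{sp}

\subsection{Reduction to $r$ particles}

Let $\Lambda=\Lambda^N_{N-1}\cdots\Lambda^{r+1}_r$ be the iterated
Dixon--Anderson integral \eqref{DA}. It maps functions of $r$ variables to
functions of $N$ variables.

\begin{thm}\label{few}
Let $1\le r<N$. Then $\Lambda$ maps each eigenspace of
$\Hb_r[Q+a(N-r)P',-aN]$ bijectively onto the eigenspace of $\Hb_N[Q,-ar]$ in
$\HH_{r,0}$ with the same energy. Consequently
\[
\Hb_N[Q,-ar]\big|_{\HH_{r,0}}\cong H_r[Q+a(N-r)P',-aN],
\]
and the two Hamiltonians have the same ground state energy.
\end{thm}

\begin{proof}
\emph{Step 1: polynomials.} By \eqref{DAJ}, for $\lambda$ with at most $r$
parts,
\begin{equation}
\Lambda J_\lambda=\prod_{\bx\in\lambda}\frac{ar+c}{aN+c}\;J_\lambda.
\label{LJ}
\end{equation}
So $\Lambda$ is a bijection from $\PP_r$ to $\M_{r,0}$. It commutes with
$\E_0$ and $\E_1$, since the kernel is covariant under affine maps.
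Equation \eqref{eig}, followed by a commutator with $\E_0$, gives
\[
\D_2\Lambda=\Lambda\bigl(\D_2+2a(N-r)\E_1\bigr),\qquad
\D_1\Lambda=\Lambda\bigl(\D_1+a(N-r)\E_0\bigr).
\]
These identities match the non-raising terms of the two Hamiltonians.

Let $G_r$ be the function $G$ of the $r$-body operator. Then
\[
G_r(c-aN)=q_2+p_3\bigl(c-1+a(2N-r-2)\bigr)=G(c-ar).
\]
In \eqref{raise}, a box in one of the first $r$ rows thus has coefficient
$-u(aN+c)G(c-ar)$ for $r$ particles and $-u(ar+c)G(c-ar)$ for $N$ particles.
The factor $(ar+c)/(aN+c)$ from \eqref{LJ} converts the first into the second.
The box $(r+1,1)$ has coefficient zero. Hence $\Hb_N\Lambda=\Lambda\Hb_r$ on
$\PP_r$.

\emph{Step 2: local estimate and injectivity.} First take $P=z(1-z)$ and
$Q=2P'$, so that $\R=0$ for both operators. Normalize their measures
$\nu^0_N$, $\nu^0_r$ to have mass one. Neither operator raises degrees. Their
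eigenfunctions are therefore polynomials, and their kernels are the constants.

Step 1 shows that $\Lambda$ sends eigenfunctions of mean zero to
eigenfunctions of mean zero. So
$\int\Lambda g\,d\nu^0_N=\int g\,d\nu^0_r$ for polynomials, and hence for all
measurable $g\ge0$ (compare \cite{As}). By Jensen's inequality, $\Lambda$ is a
contraction from $L^2(\nu_r^0)$ to $L^2(\nu^0_N)$. It intertwines the spectral
projections and is injective on each eigenspace, so it is injective.

Now return to general $P$, $Q$. By an affine map, transport $\nu_N^0$ and
$\nu_r^0$ to any compact interval $I_0\subset I$. The values of $\Lambda g$ on
$I_0^N$ depend only on those of $g$ on $I_0^r$. On $I_0^r$ we have
$\nu_r^0\le C\nu_r$, where $\nu_r$ is the measure of the $r$-body operator. It
follows that $\Lambda$ is continuous and injective from $L^2(\nu_r)$ to
$L^2_{\rm loc}(\Omega_N)$.

\emph{Step 3: eigenfunctions.} Lemma~\ref{tr} gives
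$\Lambda\Pi_Eg=\Pi_E\Lambda g$ for $g\in\PP_r$. So $\Lambda$ maps the $r$-body
eigenspace injectively onto $\Pi_E\M_{r,0}$. By Theorem~\ref{hook}, this is
the whole eigenspace in $\HH_{r,0}$. Both operators have discrete spectrum,
so they are unitarily equivalent. The last assertion follows from
Theorem~\ref{hook}(i).
\end{proof}

\subsection{The remaining levels}

Let $\A=D_1\cdots D_N$ be the product of the Dunkl operators.

\begin{thm}\label{darboux}
Let $m=s-a(N-1)$ with $s\ge0$ an integer, and put $n=s+1$ and
$\delta=nN\bigl[q_1+p_2\bigl(s+a(N-1)\bigr)\bigr]$.

{\rm(i)} $\A^n$ annihilates $\HH_{N-1,s}$. It maps the eigenspace of
$\Hb_N[Q,m]$ of energy $E$ onto the eigenspace of $\Hb_N[Q+nP',m-2n]$ of
energy $E+\delta$.

{\rm(ii)} If $s=0$ and $N\ge2$, the restriction of $\Hb_N[Q,m]$ to
$\HH_{N-1,0}^\perp$ is unitarily equivalent to $H_N[Q+P',m-2]-\delta$, and
\begin{equation}
\spec H_N[Q,m]=\spec H_{N-1}[Q+aP',-aN]\ \sqcup\
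\spec\bigl(H_N[Q+P',m-2]-\delta\bigr).
\label{union}
\end{equation}
\end{thm}

\begin{proof}
(i) By \eqref{AJ}, $\A^nJ_\lambda=0$ if $\lambda_N\le s$. Otherwise
\[
\A^nJ_\lambda=b_\lambda J_{\lambda-(n^N)},\qquad
b_\lambda=\prod_{i=1}^N\prod_{l=0}^{s}\bigl(\lambda_i+a(N-i)-l\bigr)>0.
\]
Thus $\A^n\PP_N=\PP_N$. The operator $\A$ commutes with $\E_0$. From
homogeneity, \eqref{eig}, and a commutator with $\E_0$, we obtain
\begin{gather*}
\A^n\E_1=(\E_1+nN)\A^n,\qquad \A^n\D_1=(\D_1+n\E_0)\A^n,\\
\A^n\D_2=\bigl[\D_2+2n\E_1+nN\bigl(s+a(N-1)\bigr)\bigr]\A^n.
\end{gather*}
These match the non-raising terms and produce the constant $\delta$.

Let $\R^+$ and $G^+$ refer to the partner $\Hb_N[Q+nP',m-2n]$. If
$\lambda_N\le s$, both $\A^n\R J_\lambda$ and $\R^+\A^nJ_\lambda$ vanish. If
$\lambda_N>s$, adding a box of content $c$ multiplies $b_\lambda$ by
$\bigl(c+a(N-1)+1\bigr)/(c-m)$. Removing $n$ full columns changes this content
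to $c-n$ and leaves $u_{\lambda,\bx}$ unchanged. Furthermore,
\[
(m-2n)-(c-n)=-\bigl(c+a(N-1)+1\bigr),\qquad G^+(m+c-3n)=G(m+c).
\]
So \eqref{raise} gives $\A^n\R=\R^+\A^n$. Since $\A^n$ is a differential
operator on $\Omega_N$, Lemma~\ref{tr} applies and proves (i). This argument
is also valid for $N=1$.

(ii) By (i) and Theorem~\ref{few}, the right side of \eqref{union} is
contained in the left side, with multiplicities, for every $a>1/2$.

We first prove equality at $a=1$. There \eqref{V} shows that
\[
H_N[Q,m]=\sum_kh(x_k)+C_N(Q),\qquad
C_N(Q)=N(N-1)\Bigl[\frac{q_1}2+\frac{(N-2)p_2}3\Bigr],
\]
where $h=H_1[Q,m+N-1]$. The Dirichlet conditions identify this with the
Hamiltonian of $N$ free fermions. The one-particle operator is $H_1[Q,0]$ on
the left of \eqref{union}, and $H_1[Q+P',-2]$ in both terms on the right.

Let $e_0=0,e_1,e_2,\dots$ be the eigenvalues of $H_1[Q,0]$. For one particle
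$\A=d/dz$ annihilates only the constants. So by (i), the eigenvalues of
$H_1[Q+P',-2]$ are $e_i+q_1$ with $i\ge1$. Direct substitution gives
\[
C_{N-1}(Q+P')+(N-1)q_1=C_N(Q+P')+Nq_1-\delta=C_N(Q).
\]
The left side of \eqref{union} lists the numbers $C_N(Q)+\sum_{i\in X}e_i$
over all sets $X$ of $N$ indices. The two terms on the right list those with
$0\in X$ and those with $0\notin X$. This proves \eqref{union} at $a=1$.

Now fix $P$ and $Q$, and let $a$ vary in a compact interval containing $1$
and the given coupling, with $m=-a(N-1)$. By Lemma~\ref{an}(ii), the left and
right sides of \eqref{union} are enumerated by analytic functions $E_i(a)$ and
$F_j(a)$. Outside a countable set of values of $a$, two of these functions
agree only if they are identical. The inclusion at one such value gives an
injection $j\mapsto i(j)$ with $F_j\equiv E_{i(j)}$.

At $a=1$ every energy has the same finite multiplicity on both sides, so the
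injection is onto. Hence \eqref{union} holds throughout the interval.
Removing the levels in $\HH_{N-1,0}$, which Theorem~\ref{few} identifies,
gives the unitary equivalence.
\end{proof}

\section{Examples}
\label{ex}

\subsection{Sextic potential from Case 1}

For $\alpha>0$, real $\beta$ and $B>1/2$, let
\begin{multline*}
K_N(B,\eta)=\sum_k\Bigl[-\partial_{x_k}^2+x_k^2(\alpha x_k^2+\beta)^2
+\eta x_k^2+\frac{B(B-1)}{x_k^2}\Bigr]\\
+2a(a-1)\sum_{j<k}\Bigl[\frac1{(x_j-x_k)^2}+\frac1{(x_j+x_k)^2}\Bigr].
\end{multline*}
With $Q=B+\frac12-4\beta z-16\alpha z^2$, equation \eqref{V} gives
\[
H_N=K_N(B,\eta)-\beta Nt,\qquad
\eta=-\alpha\bigl[2B+3+4m+4a(N-1)\bigr],
\]
where $t=2B+1+2a(N-1)$.

Take $m=-a$, that is, $\eta=-\alpha[2B+3+4a(N-2)]$. For $r=1$ the operator
$\Lambda$ is Carlson's Dirichlet average \cite{C}. This follows from
\eqref{LJ} and the expansion
$\prod_k(1-yz_k)^{-a}=\sum_n(a)_nJ_{(n)}y^n/n!$.

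Let $x^{B+a(N-1)}e^{-\alpha x^4/4-\beta x^2/2}\chi(x^2)$ be any eigenfunction,
with energy $\epsilon$, of the one-particle operator
\[
K_1\bigl(B+a(N-1),\,-\alpha[2B+3-2a(N+1)]\bigr).
\]
By Theorem~\ref{few},
\[
\psi=\prod_{j<k}(x_j^2-x_k^2)^a\prod_kx_k^Be^{-\alpha x_k^4/4-\beta x_k^2/2}
\int_{\substack{y_k\ge0\\ \sum y_k=1}}
\chi\Bigl(\sum_ky_kx_k^2\Bigr)\prod_ky_k^{a-1}\,dy
\]
is a nonzero square-integrable eigenfunction of $K_N(B,\eta)$, with energy
$\epsilon+\beta(N-1)t$. The lowest $\epsilon$ gives the $N$-body ground state.

For $m=-a(N-1)$, Theorem~\ref{darboux} yields
\begin{multline*}
\spec K_N\bigl(B,-\alpha(2B+3)\bigr)=
\spec\bigl[K_{N-1}\bigl(B+a,-\alpha(2B+3-6a)\bigr)+\beta t\bigr]\\
\sqcup\ \spec\bigl[K_N\bigl(B+1,-\alpha(2B-3)\bigr)+2\beta N\bigr].
\end{multline*}

\subsection{QES potential from Case 2}

Suppose that $m$ is a non-negative integer and $a=p/q$ in lowest terms. Then
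$m=s-ar$ for all the pairs $(r,s)=(jq,m+jp)$ with $0\le jq<N$. The algebraic
sector is therefore the first member of a strictly increasing chain of
reducing subspaces,
\[
\HH_{0,m}\subset\HH_{q,m+p}\subset\HH_{2q,m+2p}\subset\cdots.
\]

Section 5.2 of \cite{GGR} treats $N=3$, $a=2$, $m=1$, with
$Q=(2B+1)(z+1)+C_+z(z+2)$, and finds four levels. The chain is
$\HH_{0,1}\subset\HH_{1,3}\subset\HH_{2,5}$. By \eqref{blocks}, the second
space is governed by a block tridiagonal matrix with blocks of size at most
$10$. It contains infinitely many non-algebraic levels. By
Theorem~\ref{darboux}(i), the spectrum in $\HH_{2,5}^\perp$ contains, up to
the shift $\delta$, every level of the three-body model with $B$ replaced by
$B+6$ and $m=-11$.

\subsection{Elliptic potential from Case 4}

Take $0<\gamma<1$, $m=-a$ and
\[
\frac QP=\Bigl(a+\frac12\Bigr)\Bigl(\frac1z+\frac1{z-1}\Bigr)
+\frac{\frac12-a(N-1)}{z-1/\gamma}.
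\]
By \eqref{V}, the one-particle potential of Theorem~\ref{few} is, up to
additive constants,
\[
\frac{aN(aN-1)}4\Bigl(\frac1z+\frac{1-\gamma}{1-z}\Bigr)=aN(aN-1)\,\wp(x).
\]
Here $0<x<2K$, the periods of $\wp$ are $2K$ and $4iK'$, and $K$, $K'$ are
the complete elliptic integrals. The sector $\HH_{1,0}$ therefore carries
exactly the Dirichlet spectrum of a Lam\'e operator, shifted by a constant.

If $aN$ is an integer, Hermite's ansatz solves this Lam\'e equation, although
$a$ may be fractional. For instance, $N=3$ and $a=2/3$ give the potential
$2\wp$. Integral solutions of the $N$-body differential equation at such
couplings were found in \cite{LT}. Theorem~\ref{few} supplies infinitely many
eigenstates of the self-adjoint problem, including the ground state.

\section{Summary and Conclusions}
\label{con}

We have extended the quantization condition of the QES many-body Hamiltonians
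from $m=s$ to $m=s-ar$. Each such value gives a reducing subspace containing
the ground state, and no other Hamiltonian in the family preserves a nonzero
proper subspace spanned by Jack polynomials. For $s=0$ the sector is an
$r$-body problem of the same family. For $m=-a(N-1)$ its orthogonal
complement is identified as well.

The new levels are in general not algebraic numbers in the couplings: they
are eigenvalues of a problem with fewer degrees of freedom. For $r,s\ge1$ we
have described the sector as a block tridiagonal matrix, but have not
identified it with a Schr\"odinger operator in $r$ variables. For $s\ge1$ we
have not proved that the Darboux partner exhausts $\HH_{N-1,s}^\perp$. Apart
from the ground state, the order in which the levels of different sectors
interleave also remains open.

\section{Appendix}

We use the following published facts. The polynomials $J_\lambda$, with
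$\lambda$ having at most $N$ parts, form a basis of $\PP_N$. They satisfy
\cite[Sections VI.4, VI.6, VI.10]{M}
\begin{gather}
\D_2J_\lambda=\sum_i\lambda_i\bigl(\lambda_i-1+2a(N-i)\bigr)J_\lambda
=2\sum_{\bx\in\lambda}\bigl(c+a(N-1)\bigr)J_\lambda,\label{eig}\\
\tau_1J_\lambda=\sum_\bx u_{\lambda,\bx}J_{\lambda+\bx},\qquad
\tau_NJ_\lambda=J_{\lambda+(1^N)}.\label{pieri}
\end{gather}
The coefficients $u_{\lambda,\bx}$ are positive and independent of $N$, and
terms with more than $N$ parts are omitted. Each $\tau_kJ_\lambda$ involves
only $J_\xi$ with $\xi\supset\lambda$.

The Dunkl operators $D_k=\partial_k+a\sum_{j\ne k}z_{kj}^{-1}(1-s_{jk})$,
where $s_{jk}$ exchanges $z_j$ and $z_k$, commute. For $f\in\PP_N$, $f(D)$
acts on symmetric functions as a differential operator with coefficients
smooth on $\Omega_N$. It is adjoint to multiplication by $f$ for the pairing
$[f,g]=(f(D)g)(0)$, and
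\begin{equation}
[J_\lambda,J_\xi]=\delta_{\lambda\xi}\,J_\lambda(1,\dots,1)
\prod_{\bx\in\lambda}\bigl({\rm arm}(\bx)+1+a\,{\rm leg}(\bx)\bigr).
\label{pair}
\end{equation}
This is equivalent to the Jack expansion of the Dunkl--Bessel function; see
\cite{BF} and \cite[Section 4]{OO}.

The Dixon--Anderson integral is
\begin{equation}
\Lambda^{n+1}_ng(\mathbf z)=\frac{\Gamma(a(n+1))}{\Gamma(a)^{n+1}}
\Delta(\mathbf z)^{1-2a}\int_{z_{i+1}<y_i<z_i}
\Delta(\mathbf y)\prod_{i,j}|y_i-z_j|^{a-1}g(\mathbf y)\,d\mathbf y.
\label{DA}
\end{equation}
Its kernel is a probability density, and for $\lambda$ with at most $n$ parts
\cite[Section 6]{OO}
\begin{equation}
\Lambda_n^{n+1}J_\lambda=\prod_{\bx\in\lambda}\frac{an+c}{a(n+1)+c}\;J_\lambda.
\label{DAJ}
\end{equation}

The remaining formulas follow from these. Direct differentiation gives
\begin{gather*}
[\E_0,\E_1]=\E_0,\qquad [\E_0,\D_2]=2\D_1,\qquad
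[\D_2,\tau_1]=2\E_2+2a(N-1)\tau_1,\\
[\D_2,\E_2]=2\D_3+2\bigl(1-a(N-1)\bigr)\E_2.
\end{gather*}
With \eqref{eig} and \eqref{pieri}, the last two identities yield
\begin{equation}
\E_2J_\lambda=\sum_\bx u_{\lambda,\bx}\,c\,J_{\lambda+\bx},\qquad
\D_3J_\lambda=\sum_\bx u_{\lambda,\bx}\,c\bigl(c-1+2a(N-1)\bigr)J_{\lambda+\bx}.
\label{up}
\end{equation}
Finally, $\E_0=\tau_1(D)$ and $\A=\tau_N(D)$. Taking adjoints in
\eqref{pieri} by means of \eqref{pair}, and using $[\E_0,\D_2]=2\D_1$, we find
\begin{gather}
\E_0J_\lambda=\sum_\bx v_{\lambda,\bx}J_{\lambda-\bx},\qquad
\D_1J_\lambda=\sum_\bx v_{\lambda,\bx}\bigl(c+a(N-1)\bigr)J_{\lambda-\bx},
\label{down}\\
\A J_\lambda=\prod_{i=1}^N\bigl(\lambda_i+a(N-i)\bigr)\,J_{\lambda-(1^N)},
\label{AJ}
\end{gather}
where $v_{\lambda,\bx}>0$ and the right side of \eqref{AJ} is zero if
$\lambda_N=0$.

\end{document}
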